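\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\TT}{{\cal T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\Pu}{P_\uparrow}
\newcommand{\Pd}{P_\downarrow}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\title{\bf {\Large Thermometers in a Diamond:}\\
{\large sharp Planck bounds for observers with a finite lifetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martinetti and Rovelli used the thermal time hypothesis to assign a temperature to a uniformly accelerated observer of finite lifetime in a conformal field theory. We show that this temperature controls the response of every weakly coupled pointlike two-level thermometer carried by the observer, and we do not use the hypothesis. For the massless scalar field, any switching function and any gap, constant or not, the excitation probability is at least that given by a Planck law. The Boltzmann exponent in this law is an explicit average, in modular time, of the gap divided by the Martinetti--Rovelli temperature. The inequality is sharp for every bounded gap. At large gap the same exponent is optimal for every scalar Wightman field, whatever its mass or interactions.

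For the massless field we also treat arbitrary worldlines. Between two events at timelike distance $\TT$, no thermometer with a constant gap can read less than $0.82\,\hbar/k_b\TT$, which exceeds the diamond's temperature $2\hbar/\pi k_b\TT$. At large gap the sharp limit is $\hbar/k_b\TT$, and only the inertial observer reaches it.
\end{abstract}

\section{Introduction}

Two questions lie behind this paper. One is how cold the vacuum can look to a thermometer that works only for a finite time. The other is whether the temperature that Martinetti and Rovelli \cite{MR} attached to a finite lifetime has a meaning independent of the assumptions under which they obtained it.

Their setting is the following. An observer travels with constant acceleration $a$ between two events at timelike distance $\TT=2L$. In a conformal theory the worldline is an orbit of the modular flow of the diamond spanned by the two events \cite{HL}. The thermal time hypothesis \cite{CR} identifies the rate of proper time along this flow with an inverse temperature,
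\begin{equation}\label{MRbeta}
\beta(\tau)=\frac1{T(\tau)}=\frac{2\pi}{La^2}\left(\sqrt{1+a^2L^2}-\cosh a\tau\right).
\end{equation}
For $a=0$ the minimum of $T$ is the diamond's temperature $T_D=2/\pi\TT$. The relation of (\ref{MRbeta}) to the response of thermometers was left open in \cite{MR}.

Later work has followed two routes. The first uses detectors. Su and Ralph \cite{SR} showed that an inertial detector coupled to a massless field responds thermally if its gap is constant in modular time, and hence diverges at both ends of its life; see also \cite{CCO}. This concerns one special gap and one special switching. For a constant gap, the response is known to depend strongly on the switching \cite{LS}. Fewster, Ju\'arez-Aubry and Louko \cite{FJL} proved that a fixed switching function cannot give detailed balance at large gap, and that a duration growing as a power of the gap can. The softest switching was discussed in the long time limit in \cite{Sh}, and a general trade-off between clicks and dark counts was derived in \cite{FC}. The second route studies the modular Hamiltonian beyond the conformal case. It has led to local temperatures defined through relative entropy \cite{ABCH,ACHP}, to bounds for massive fields \cite{HLM}, and to a solution for the massive scalar on an interval \cite{AF}. These works do not determine the lowest reading that a finite lifetime allows.

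We determine it by optimizing over all switching functions. Let $\Pu$ and $\Pd$ be the excitation and de-excitation probabilities of an Unruh--DeWitt detector \cite{UD} with gap $E(\tau)$ and switching $\chi(\tau)$, at leading order in the coupling. Let $s$ be the modular time. Our main result, for the massless field and the observers of \cite{MR}, is
\begin{equation}\label{main}
\Pu\ \ge\ \frac1{2\pi}\int\frac{E(\tau)\,\chi(\tau)^2}{e^{b(\tau)}-1}\,d\tau ,
\qquad
b(s)=\frac2\pi\int_{\rr}\log\coth\frac{\pi|s-s'|}{2}\ \frac{E(s')}{T(s')}\,ds' .
\end{equation}
The inequality holds at every gap. For bounded $E$ it is saturated by $\chi=\sinh(b/2)$. The kernel in $b$ is a probability density, so $b$ is an average of $E/T$. For a constant gap one finds $b=E\beta_*(\tau)$, with
\begin{equation}\label{bstar}
\beta_*(\tau)=\frac4a\arccos\frac{\cosh(a\tau/2)}{\cosh(a\tau_0/2)},
\end{equation}
where $2\tau_0$ is the proper lifetime. For $a=0$ this is $2\sqrt{L^2-\tau^2}$.

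We then remove the two restrictions of \cite{MR} in turn. First we allow any timelike worldline, and prove that $T_D$ lies strictly below every constant gap reading. At large gap the inertial observer is the unique coldest one. Second, we drop conformal invariance, and prove that the exponent $b$ is asymptotically optimal for every scalar Wightman field.

Several ingredients are classical. The large gap exponent $E\TT$ of the inertial detector is the one suggested by the concentration problem of Slepian and Pollak \cite{SP}, whose leakage decays as $\sqrt c\,e^{-2c}$ \cite{Fu}, here with $c=EL$. Absorbing a phase into an outer function goes back to Helson and Szeg\H o \cite{HS}. As $E\to0$, (\ref{main}) reduces to a Hardy inequality that follows from the ground state representation for fractional operators \cite{FS}. That method needs a kernel of definite sign, and the oscillating phase destroys the sign at finite gap. We replace it by a sum of squares identity in the half plane.

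Section 2 collects the tools. Section 3 recalls the thermometer whose gap follows modular time. Section 4 proves (\ref{main}) and draws its consequences. Section 5 treats arbitrary worldlines, and Section 6 arbitrary fields. Spacetime is four dimensional Minkowski space, and $c=\hbar=k_b=1$.

\section{Tools}

\subsection{Thermometers}

Let $x(\tau)$, $|\tau|\le\tau_0$, be a smooth timelike curve from $(-L,\vec0)$ to $(L,\vec0)$, parametrized by proper time. The thermometer is a two-level system with a gap $E(\tau)>0$, smooth for $|\tau|<\tau_0$. It is coupled to a Hermitian scalar field in the vacuum $\Omega$ by a term proportional to $\chi(\tau)\sigma_x\phi(x(\tau))$. A \emph{switching function} $\chi$ is any nonzero real smooth function with compact support in $(-\tau_0,\tau_0)$. Up to a common constant, the leading order transition probabilities are
\begin{equation}
\Pu=Q[f],\qquad \Pd=Q[\bar f],\qquad
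Q[f]=\Big\|\int f(\tau)\,\phi(x(\tau))\,d\tau\ \Omega\Big\|^2,
\end{equation}
where $f=\chi e^{i\Phi}$ and $\dot\Phi=E$. For a constant gap, the \emph{reading} is the detailed balance temperature
\begin{equation}
T_{\rm read}=\frac{E}{\log(\Pd/\Pu)} .
\end{equation}
Until Section 6, $\phi$ is the free massless field. We write $n_B(b)=(e^b-1)^{-1}$. A stationary detector in a heat bath of this field is excited at the rate $En_B(E/T)/2\pi$, which is why we call (\ref{main}) a Planck bound.

\subsection{The response on a line}

Let $I=(-1,1)$. For complex $f\in C_c^\infty(I)$ define
\begin{equation}
R[f]=\frac1{4\pi^2}\int_0^\infty k\,\Big|\int f(w)e^{ikw}dw\Big|^2dk .
\end{equation}
This form is invariant under dilations of $w$. Plancherel's formula gives
\begin{equation}\label{comm}
R[\bar f]-R[f]=\frac1{2\pi}\im\int\bar f f'\,dw .
\end{equation}
Let $\HH$ be the half plane $z=w+iy$, $y>0$, and $\db=\frac12(\partial_w+i\partial_y)$. We shall use
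\begin{equation}\label{dir}
R[f]=\inf_F\ \frac1\pi\int_\HH|\db F|^2,
\end{equation}
where $F$ runs over the smooth functions with compact support in $\HH\cup I$ that equal $f$ on $I$.

To prove (\ref{dir}), note that $\int fe^{ikw}dw=2i\int_\HH e^{ikz}\,\db F$. The Cauchy--Schwarz inequality in $y$ and Plancherel's formula in $w$ give $R[f]\le\pi^{-1}\int|\db F|^2$. The harmonic extension $F_0$ of $f$ gives equality, as one sees from its Fourier transform. It remains to cut it off. Since $F_0=O(|z|^{-1})$ and $\nabla F_0=O(|z|^{-2})$, a cutoff at large $|z|$ changes the integral arbitrarily little. Next fix, for the rest of the paper, a smooth increasing function $\vartheta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Take $\eta\in C_c^\infty(I)$ equal to $1$ near the support of $f$, and multiply by $1-(1-\eta(w))(1-\vartheta(y/\delta))$. Where $\eta\ne1$ we have $F_0=O(y)$, so the integral changes by $O(\delta)$.

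\subsection{The potential of a gap}

The Green function of $(-\partial_w^2)^{1/2}$ on $I$ is \cite{BGR}
\begin{equation}
G(w,w')=\frac1\pi\operatorname{arccosh}\frac{1-ww'}{|w-w'|}.
\end{equation}
In the variable $s$ defined by $w=\tanh\pi s$ it becomes a convolution kernel,
\begin{equation}
2G=g(s-s'),\qquad g(s)=\frac2\pi\log\coth\frac{\pi|s|}2=\frac4\pi\sum_{n\ \rm odd}\frac{e^{-n\pi|s|}}n .
\end{equation}
The series gives $\hat g(\omega)=(2/\omega)\tanh(\omega/2)$. Thus $g$ is a probability density whose Fourier transform has no real zeros. The same kernel appears in Hastings' quantum belief propagation \cite{Ha}.

Let $q\ge0$ be a smooth bounded function on $I$, not identically zero, and write $q\,dw=\nu\,ds$. The map $z=\tanh\pi\xi$ sends the strip $0<\im\xi<1/2$ onto $\HH$ and its lower edge onto $I$. Define
\begin{equation}\label{hdef}
h=U+iV=\frac1\pi\int_\rr\log\Big(i\coth\frac{\pi(\xi-s')}2\Big)\,\nu(s')\,ds' .
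\end{equation}
This function is holomorphic in $\HH$ and has three properties that we need.

(a) It is smooth on $\HH\cup I$. Indeed, near a boundary point we can split $\nu$ into a compactly supported part, onto which the derivatives can be moved, and a part for which the kernel is regular.

(b) On $I$ we have $U(w)=\int_IG(w,w')q(w')dw'$ and $V'=q$. This holds because the logarithm in (\ref{hdef}) has boundary value $\pi G+\frac{i\pi}2\operatorname{sgn}(s-s')$.

(c) $U$ is bounded and positive on $\HH\cup I$, and each set $\{U\ge\epsilon\}$, $\epsilon>0$, is compact in $\HH\cup I$. This follows from
\[
\Big|\coth\frac{\pi(s+it)}2\Big|^2=\frac{\cosh\pi s+\cos\pi t}{\cosh\pi s-\cos\pi t},
\]
which decreases to $1$ as $t$ increases to $1/2$, together with $\nu(s)\to0$ as $|s|\to\infty$.

\section{Thermometers in modular time}

Consider the observer with constant acceleration $a\ge0$, for whom $\sinh a\tau_0=aL$. Formulas at $a=0$ are understood as limits. The Wightman function on the worldline is
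\[
W=-\frac{a^2}{16\pi^2\sinh^2\frac a2(\tau-\tau'-i0)} .
\]
Introduce
\begin{equation}\label{wdef}
w=\frac{\tanh(a\tau/2)}{\tanh(a\tau_0/2)}=\tanh\pi s .
\end{equation}
Differentiation gives
\[
\frac{d\tau}{ds}=\frac{2\pi}a\,\frac{\cosh a\tau_0-\cosh a\tau}{\sinh a\tau_0}=\beta(\tau).
\]
Hence $s$ is the modular parameter of \cite{MR}, oriented towards the future. In the variable $w$,
\[
W\,d\tau\,d\tau'=-\frac{dw\,dw'}{4\pi^2(w-w'-i0)^2}.
\]
Therefore $Q[f]=R[f]$, with $f$ regarded as a function of $w$. From (\ref{comm}),
\begin{equation}\label{diff}
\Pd-\Pu=\frac1{2\pi}\int E\chi^2d\tau .
\end{equation}

Suppose that $E=\nu_0T(\tau)$ with $\nu_0$ constant, so that $\Phi=\nu_0s$. In the variable $s$ the Wightman function is that of an observer with acceleration $2\pi$, and
\begin{equation}
\Pu=\frac1{4\pi^2}\int_\rr\frac{\omega}{e^\omega-1}\,|\hat\chi(\omega-\nu_0)|^2d\omega .
\end{equation}
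If $\chi$ is stretched indefinitely in $s$, then $\Pu/\Pd\to e^{-\nu_0}$. For $a=0$ this is the result of Su and Ralph \cite{SR}. It relies on invariance under translations of $s$, which any other gap breaks.

\section{The Planck bound}

\subsection{A sum of squares}

Let $q$ and $h=U+iV$ be as in Section 2.3. Let $f=\chi e^{iV}$ with $\chi\in C_c^\infty(I)$ real, and let $F$ be an extension of $f$ as in (\ref{dir}). Since $U>0$, there is a unique function $Z=A+iB$ such that
\begin{equation}\label{FZ}
F=e^hZ-e^{-\bar h}\bar Z=2e^{iV}\,(A\sinh U+iB\cosh U).
\end{equation}
It is smooth, with compact support in $\HH\cup I$. On $I$, the reality of $\chi$ gives $B=0$ and $A=\chi/(2\sinh U)$.

Write $J[\psi]=|\partial\psi|^2-|\db\psi|^2$ for the Jacobian of $\psi$. From (\ref{FZ}),
\[
\db F=e^h\,\db Z-\overline{\partial(e^{-h}Z)} .
\]
We expand $|\db F|^2$ with the help of three identities:
\begin{align*}
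|\partial(e^{-h}Z)|^2&=e^{-2U}|\db Z|^2+J[e^{-h}Z],\\
e^h\,\db Z\ \partial(e^{-h}Z)&=\db Z\,\partial Z-\tfrac12\db(h'Z^2),\\
-2\re(\db Z\,\partial Z)&=|\nabla B|^2-2|\db Z|^2-J[Z].
\end{align*}
The first two use that $h$ is holomorphic. The third follows from $2i\partial B=\partial Z-\overline{\db Z}$. The outcome is
\begin{equation}\label{point}
|\db F|^2=4\sinh^2U\,|\db Z|^2+|\nabla B|^2+J[e^{-h}Z]-J[Z]+\re\db(h'Z^2).
\end{equation}
The last three terms are total derivatives. By Stokes' theorem,
\[
\int_\HH J[\psi]=\frac12\im\int_I\bar\psi\psi'\,dw,\qquad
\int_\HH\db\psi=-\frac i2\int_I\psi\,dw .
\]
Since $Z=A$ is real on $I$, they contribute $-\frac12\int qe^{-2U}A^2$, $0$ and $\frac12\int qA^2$ respectively. Using $4\sinh^2U=(e^{2U}-1)(1-e^{-2U})$, we arrive at
\begin{equation}\label{squares}
\frac1\pi\int_\HH|\db F|^2=\frac1{2\pi}\int_I\frac{q\,\chi^2}{e^{2U}-1}\,dw
+\frac1\pi\int_\HH\Big(4\sinh^2U\,|\db Z|^2+|\nabla B|^2\Big).
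\end{equation}
The last integral is nonnegative. Taking the infimum over $F$ gives
\begin{equation}\label{line}
R[\chi e^{iV}]\ \ge\ \frac1{2\pi}\int_Iq\,\chi^2\,n_B(2U)\,dw .
\end{equation}

The inequality extends to unbounded smooth $q>0$ with finite potential $U$. Multiply $q$ by a cutoff $0\le\eta\le1$ with compact support in $I$, equal to $1$ on an interval containing the support of $\chi$. The left hand side is unchanged. The potential decreases, so the bound for $\eta q$ implies the bound for $q$.

For bounded $q$ the inequality is sharp. Choose $Z=\frac12\vartheta(U/\epsilon)$, which has compact support by (c). It corresponds to the switching function
\begin{equation}
\chi_\epsilon=\vartheta(U/\epsilon)\,\sinh U .
\end{equation}
For small $\epsilon$, the last integral in (\ref{squares}) is at most a constant times $\int_{\{\epsilon<U<2\epsilon\}}|\nabla U|^2$. Now $U$ is harmonic and $-\partial_yU=q$ on $I$. With $\psi=\min\{(U-\epsilon)_+,\epsilon\}$, Green's formula gives
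\[
\int_{\{\epsilon<U<2\epsilon\}}|\nabla U|^2=\int_\HH\nabla U\cdot\nabla\psi=\int_Iq\,\psi\,dw\le\epsilon\int_Iq\,dw .
\]
The two sides of (\ref{line}) therefore differ by $O(\epsilon)$, and both tend to $\frac1{8\pi}\int q\,(1-e^{-2U})\,dw>0$.

\subsection{Temperature}

Return to the uniformly accelerated observer. Call a gap \emph{admissible} if $E/T$ is bounded. This includes all bounded gaps and the gap of Section 3. Put $q\,dw=E\,d\tau$. Then $\nu=E/T$, and $2U=g*\nu$ is the function $b$ of (\ref{main}). Section 4.1 and (\ref{diff}) give the following.

\result{Theorem 1}{For every $a\ge0$, every admissible gap and every switching function, the Planck bound (\ref{main}) holds. If $E$ is bounded, there are switching functions $\chi_\epsilon\to\sinh(b/2)$ along which the ratio of its two sides tends to $1$, and
\begin{equation}\label{opt}
\Pu\to\frac1{8\pi}\int E\,(1-e^{-b})\,d\tau,\qquad
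\Pd\to\frac1{8\pi}\int E\,(e^{b}-1)\,d\tau .
\end{equation}}

Let $b_{\max}=\sup b$. The bound and (\ref{diff}) imply $\Pu\ge n_B(b_{\max})(\Pd-\Pu)$. Since $b$ is an average of $E/T$, we obtain
\begin{equation}\label{ratio}
\frac{\Pu}{\Pd}\ \ge\ e^{-b_{\max}}\ \ge\ \exp\Big(-\sup_\tau\frac{E(\tau)}{T(\tau)}\Big).
\end{equation}
Thus no choice of gap and switching gives a smaller ratio than the least Boltzmann factor, computed with the Martinetti--Rovelli temperature, that the detector meets during its life. The thermometer of Section 3 approaches equality in (\ref{ratio}), so it is an optimal one.

The bound also singles out the profile (\ref{MRbeta}). Suppose that $b$ equals a constant $\nu_0$. Then $g*(\nu-\nu_0)=0$. As $\nu$ is bounded and $\hat g$ has no zeros, Wiener's Tauberian theorem gives $\nu=\nu_0$. In other words, {\it the Boltzmann exponent is constant along the worldline if and only if the gap is proportional to $T(\tau)$, and it then equals $E/T$}. This characterizes $T$, including its normalization, in terms of detector response alone.

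\subsection{A constant gap and the Unruh effect}

Let $E$ be constant. The map (\ref{wdef}) sends the strip $0<\im\tau<\pi/a$ onto $\HH$. On this strip consider
\begin{equation}
\tilde h(\tau)=E\Big(i\tau+\frac2a\arccos\frac{\cosh(a\tau/2)}{\cosh(a\tau_0/2)}\Big),
\end{equation}
with the principal branch. The argument of the arccosine avoids the cuts, so $\tilde h$ is holomorphic. Its real part is bounded and tends to zero at both ends of the strip. On the upper edge the argument is imaginary and the arccosine has real part $\pi/2$, so $\re\tilde h=0$. On the real axis, $\re\tilde h=0$ for $|\tau|\ge\tau_0$, and $\im\tilde h=E\tau$ for $|\tau|<\tau_0$.

In the variable $\xi$, the difference $\re\tilde h-U$ is thus bounded and harmonic. It vanishes on the upper edge and has zero normal derivative on the lower edge. Reflection in the lower edge and the maximum principle show that it is zero. This proves $b=E\beta_*$, with $\beta_*$ given by (\ref{bstar}). For $a=0$ the same argument applies to $\tilde h=E(i\tau+\sqrt{L^2-\tau^2})$.

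By (\ref{ratio}), every reading satisfies $T_{\rm read}\ge1/\beta_*(0)$. On the other hand, Laplace's method in (\ref{opt}) gives $\log(\Pd/\Pu)=E\beta_*(0)-O(\log E)$ at large $E$. The coldest reading over all gaps and switchings is therefore
\begin{equation}\label{cold}
\inf_{E,\chi}T_{\rm read}=\lim_{E\to\infty}\inf_\chi T_{\rm read}=\frac1{\beta_*(0)} .
\end{equation}
It is tied to the Martinetti--Rovelli value at mid-life, $\beta(0)=(2\pi/a)\tanh(a\tau_0/2)$, by the exact relation
\begin{equation}
\beta(0)=\frac{2\pi}a\,\sin\frac{a\beta_*(0)}4 .
\end{equation}
For a long life,
\begin{equation}
\beta_*(0)=\frac{2\pi}a\Big(1-\frac4\pi e^{-a\tau_0/2}+O(e^{-3a\tau_0/2})\Big).
\end{equation}
The Unruh temperature is approached from above, and the correction is of order $(aL)^{-1/2}$. The corresponding correction in $\beta(0)$ is of order $(aL)^{-1}$.

The coldest reading cannot increase with $\tau_0$. It follows from (\ref{cold}) that it tends to $a/2\pi$ as $E\to\infty$ whenever the lifetime tends to infinity with $E$, however slowly. The power law of \cite{FJL} was obtained by stretching a fixed switching function. Here the shape of the switching depends on the gap.

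\subsection{The inertial observer}

For $a=0$ and a constant gap, Theorem 1 reads
\begin{equation}\label{inert}
\Pu\ \ge\ \frac E{2\pi}\int_{-L}^L\frac{\chi(\tau)^2\,d\tau}{e^{2E\sqrt{L^2-\tau^2}}-1},
\end{equation}
with the extremal switching $\sinh\big(E\sqrt{L^2-\tau^2}\big)$. The local temperature in this formula does not depend on the gap. By (\ref{cold}), the coldest reading is
\begin{equation}
\frac1\TT=\frac\pi2\,T_D .
\end{equation}
The factor $\pi/2$ comes from the average in (\ref{main}). When $E$ is constant, $E/T$ is largest at mid-life, and the average includes the hotter periods on either side.

\section{Arbitrary worldlines}

\subsection{Directional exponents}

Now let $x(\tau)$ be any worldline as in Section 2.1, and let $E$ be constant. We choose units with $L=1$. Write $\vec v(\tau)$ for the velocity in the rest frame of the diamond, $v=|\vec v|$ and $\gamma=(1-v^2)^{-1/2}$. For each unit vector $\vec n$, the function $u_{\vec n}=x^0-\vec n\cdot\vec x$ increases from $-1$ to $1$ along the worldline, at the rate $\dot u_{\vec n}=\gamma(1-\vec n\cdot\vec v)$.

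Let $\langle\cdot\rangle$ denote the uniform average over $\vec n$. Expanding the field in plane waves gives
\begin{equation}
Q[f]=\int\frac{d^3k}{(2\pi)^3\,2|\vec k|}\Big|\int f\,e^{ik\cdot x(\tau)}d\tau\Big|^2
=\big\langle R[f/\dot u_{\vec n}]\big\rangle ,
\end{equation}
where $f/\dot u_{\vec n}$ is regarded as a function of $u_{\vec n}$. Since $\langle\dot u_{\vec n}^{-2}\rangle=1$, (\ref{comm}) shows that (\ref{diff}) still holds. Applying (\ref{line}) in each direction, with $q=E/\dot u_{\vec n}$, we obtain
\begin{equation}\label{sky}
\Pu\ge\frac E{2\pi}\int\chi^2\,\big\langle\dot u_{\vec n}^{-2}\,n_B(b_{\vec n})\big\rangle\,d\tau,
\qquad
b_{\vec n}(\tau)=2E\int G\big(u_{\vec n}(\tau),u_{\vec n}(\tau')\big)\,d\tau' .
\end{equation}
Each direction in the sky has its own exponent, much as each direction has its own entanglement temperature in \cite{ACHP}.

We need two estimates of these exponents. Fix $\vec n$ and an interior time $\tau$. Write $u_1=u_{\vec n}(\tau')$ and $u_2=u_{-\vec n}(\tau')$, and let $p_1,p_2$ be their values at $\tau'=\tau$. Along the worldline, $d\tau'\le\sqrt{du_1du_2}$.

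\subsection{One direction}

For $y>0$, the set $\{u:G(p,u)>y\}$ is an interval of length
\[
\frac{1-p^2}{\cosh\pi y+p}+\frac{1-p^2}{\cosh\pi y-p}\ \le\ \frac2{\cosh\pi y}.
\]
Hence
\[
\int_IG(p,u)^2du\le\int_0^\infty\frac{4y\,dy}{\cosh\pi y}=\frac{8{\sf C}}{\pi^2},
\]
where ${\sf C}=0.9159\ldots$ is Catalan's constant. The Cauchy--Schwarz inequality and $\int du_2=2$ give $\int G(p_1,u_1)\,d\tau'\le4\sqrt{\sf C}/\pi$. That is,
\begin{equation}\label{one}
b_{\vec n}\le\kappa E\TT,\qquad \kappa=\frac{4\sqrt{\sf C}}\pi=1.218\ldots
\end{equation}

\subsection{Two opposite directions}

We now show that
\begin{equation}\label{two}
\tfrac12\,(b_{\vec n}+b_{-\vec n})\le E\TT ,
\end{equation}
and that equality is possible only for the straight worldline.

Differentiating $G$ shows that, for $u>p$,
\[
\pi G(p,u)=\int_u^1\sqrt{\frac{1-p^2}{1-y^2}}\ \frac{dy}{y-p}.
\]
For $\lambda\ge1$ put $\mu=\sqrt{1-\lambda^{-2}}$ and $r=\sqrt{\mu^2+(1-\mu^2)p^2}\ge|p|$. When $y>p$, the square root in the integrand exceeds $\lambda$ exactly when $y>r$. It is therefore at most $1+\int_1^\infty{\bf 1}_{y>r}\,d\lambda$, and
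\begin{equation}\label{layer}
\pi G(p,u)\le\log\frac{1-p}{u-p}+\int_1^\infty\log\frac{1-p}{\max\{u-p,\ r-p\}}\,d\lambda .
\end{equation}

Let $r_1,r_2$ correspond to $p_1,p_2$, and define
\[
\sigma_\pm=\sqrt{(1\mp p_1)(1\mp p_2)},\qquad
\rho_\pm(\lambda)=\sqrt{(r_1\mp p_1)(r_2\mp p_2)} .
\]
On the part $\tau'>\tau$ of the worldline, the function $\sigma=\sqrt{(u_1-p_1)(u_2-p_2)}$ increases from $0$ to $\sigma_+$. The inequality of arithmetic and geometric means gives $d\sigma\ge\sqrt{du_1du_2}\ge d\tau'$. Add (\ref{layer}) for the two directions. A product of maxima is at least the maximum of the products, so
\[
G(p_1,u_1)+G(p_2,u_2)\le\frac2\pi\Big(\log\frac{\sigma_+}\sigma+\int_1^\infty\log\frac{\sigma_+}{\max\{\sigma,\rho_+\}}\,d\lambda\Big).
\]
The right hand side is positive for $\sigma<\sigma_+$. We integrate it against $d\sigma\ge d\tau'$, using
\[
\int_0^{\sigma_+}\log\frac{\sigma_+}{\max\{\sigma,\rho\}}\,d\sigma=\sigma_+-\rho .
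\]
The part $\tau'<\tau$ is treated in the same way, with $p_j$ replaced by $-p_j$. With $\Sigma=\sigma_++\sigma_-$, the sum of the two parts is
\begin{equation}\label{sum}
\int\big(G(p_1,u_1)+G(p_2,u_2)\big)\,d\tau'\le\frac2\pi\Big(\Sigma+\int_1^\infty(\Sigma-\rho_+-\rho_-)\,d\lambda\Big).
\end{equation}

Put $t=\sqrt{(1-p_1^2)(1-p_2^2)}$. Since $r_j^2-p_j^2=\mu^2(1-p_j^2)$, we have
\[
\Sigma^2=2(1+p_1p_2+t)\le4,\qquad
(\rho_++\rho_-)^2=2(r_1r_2+p_1p_2+\mu^2t).
\]
By the Cauchy--Schwarz inequality, $r_1r_2\ge\mu^2+(1-\mu^2)|p_1p_2|$. Hence $\rho_++\rho_-\ge\mu\Sigma$. Finally,
\[
\int_1^\infty(1-\mu)\,d\lambda=\frac\pi2-1 .
\]
The right hand side of (\ref{sum}) is thus at most $\Sigma\le2$, which proves (\ref{two}).

Equality requires $\Sigma=2$ and $|d\sigma|=d\tau'$ on both parts. The total proper time is then $2=\TT$, so the worldline is straight.

\subsection{The coldest observer}

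Split the weight in (\ref{sky}) as $\dot u_{\vec n}^{-2}=m_{\vec n}+(\dot u_{\vec n}^{-2}-m_{\vec n})$, where
\[
m_{\vec n}=\min\{\dot u_{\vec n}^{-2},\dot u_{-\vec n}^{-2}\}=\gamma^{-2}(1+|\vec n\cdot\vec v|)^{-2},
\qquad\langle m_{\vec n}\rangle=1-v .
\]
The first part is even in $\vec n$. Since $n_B$ is convex and decreasing, we can symmetrize it and apply (\ref{two}). The second part is nonnegative with average $v$, and we apply (\ref{one}) to it.

The first part in fact involves only the number
\[
\TT'=\sup_{\vec n,\tau}\frac{b_{\vec n}(\tau)+b_{-\vec n}(\tau)}{2E}\le\TT,
\]
which does not depend on $E$. The density $1/\dot u_{\vec n}$ is bounded and continuous. The function $G(p,\cdot)$ depends continuously on $p\in[-1,1]$ in $L^1(I)$ and vanishes at $p=\pm1$. The supremum is therefore attained at an interior time, and $\TT'<\TT$ unless the worldline is straight. Combining these facts with (\ref{diff}) and (\ref{cold}), we have proved the following.

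\result{Theorem 2}{For every smooth timelike worldline between two events at distance $\TT$, every constant gap and every switching function,
\begin{equation}
\Pu\ \ge\ \frac E{2\pi}\int\Big(\frac{1-v}{e^{E\TT}-1}+\frac{v}{e^{\kappa E\TT}-1}\Big)\chi^2\,d\tau .
\end{equation}
In particular $T_{\rm read}\ge1/\kappa\TT>T_D$. Moreover,
\begin{equation}
\frac1{T_{\rm read}}\le\TT'+\frac1E\log\frac1{1-\max v}.
\end{equation}
Hence $\liminf_{E\to\infty}\inf_\chi T_{\rm read}\ge1/\TT$, with equality if and only if the worldline is straight.}

\section{Beyond conformal invariance}

\subsection{The spectral function}

Let $\phi$ now be any nonzero Hermitian scalar Wightman field with vanishing vacuum expectation value. Its two-point function is a superposition of free ones, with a nonzero, positive and polynomially bounded K\"all\'en--Lehmann measure $\varrho(dm)$ \cite{RS}. Along a uniformly accelerated worldline,
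\begin{equation}
Q[f]=\int\frac{d\omega}{2\pi}\,S(\omega)\,\Big|\int fe^{i\omega\tau}d\tau\Big|^2,\qquad S=\int S_m\,\varrho(dm).
\end{equation}
The free spectral functions are \cite{Ta,CHM}
\[
S_m(\omega)=\frac{a\,e^{\pi\omega/a}}{2\pi^2}\int_{m/a}^\infty x\,K_{i\omega/a}(x)^2\,dx\qquad(a>0).
\]
For $a=0$ they are $\sqrt{\omega^2-m^2}/2\pi$ when $\omega>m$, and zero otherwise. The massless one, $S_0(\omega)=\omega/[2\pi(1-e^{-2\pi\omega/a})]$, is nondecreasing. We write $Q_0$ for the massless form.

Choose $M>0$ with $\varrho([0,M])>0$. We claim that there are $c,C>0$ and an integer $j$ such that
\begin{equation}\label{comp}
c\,S_0(\omega-M)\le S(\omega)\le C(1+\omega^2)^j\,S_0(\omega).
\end{equation}
For $a=0$ this follows from $S_0(\omega-m)\le S_m(\omega)\le S_0(\omega){\bf 1}_{\omega>m}$.

For $a>0$ put $y=\omega/a$. We use the moments \cite[6.576.4]{GR}
\[
\int_0^\infty x^{2j+1}K_{iy}(x)^2dx=\frac{2^{2j-1}\,j!^2}{(2j+1)!}\,|\Gamma(1+j+iy)|^2 .
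\]
Markov's inequality gives $S_m/S_0\le\min\{1,\ C_j(1+\omega^2)^jm^{-2j}\}$. Integrating against $\varrho$, with $j$ large, yields the upper bound.

For the lower bound, the power series of $I_{\pm iy}$ gives $|I_{\pm iy}(x)|\le I_0(x)/|\Gamma(1+iy)|$. Hence $K_{iy}(x)^2\le\pi I_0(x)^2/(y\sinh\pi y)$, and
\[
1-\frac{S_M}{S_0}\le\frac2{y^2}\int_0^{M/a}x\,I_0(x)^2dx .
\]
The ratio $S_M/S_0$ is continuous and positive, and tends to $1$ as $|\omega|\to\infty$. It is therefore bounded below by a positive constant. As $S_m\ge S_M$ for $m\le M$, the claim follows.

\subsection{Large gaps}

Fix an admissible profile $E(\tau)$, with exponent $b$ defined by (\ref{main}), and give the thermometer the gap $\Lambda E(\tau)$. The constants below are independent of $\Lambda\ge1$.

We begin with two bounds valid for all switchings. By (\ref{comp}), $\Pu\ge c\,Q_0[fe^{iM\tau}]$. The right hand side is a massless response with gap $\Lambda E+M$, whose exponent is $\Lambda b+M\beta_*$. Theorem 1 gives
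\begin{equation}\label{low}
\Pu\ \ge\ c'\int e^{-\Lambda b(\tau)}\chi^2\,d\tau\ \ge\ c'e^{-\Lambda b_{\max}}\int\chi^2d\tau ,
\end{equation}
where $c'=cMe^{-M\beta_*(0)}/2\pi$. Likewise $\Pd\ge c\,Q_0[\bar fe^{iM\tau}]$, and (\ref{comm}) gives
\begin{equation}\label{down}
\Pd\ge\frac c{2\pi}\int(\Lambda E-M)\,\chi^2d\tau .
\end{equation}

Next we construct switchings that reach the exponent in (\ref{low}). We may assume $E$ bounded. Otherwise, restrict the life of the observer to $|w|<r$. The Green function becomes $G(w/r,w'/r)$, which increases to $G$ as $r\to1$, so the maximal exponent tends to $b_{\max}$.

Take $h=U+iV$ from Section 2.3, for the profile $E$, and set
\[
F=\vartheta(U/\epsilon)\,e^{\Lambda h}.
\]
On $I$ this equals $f=\chi e^{i\Lambda V}$, with the switching function $\chi=\vartheta(U/\epsilon)e^{\Lambda U}$. By (\ref{wdef}), $dw/d\tau$ is a polynomial $p(w)$. The operator $X=p(z)\partial_w$ commutes with $\db$, and $X^lF$ extends $d^lf/d\tau^l$. Moreover,
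\[
\db X^lF=X^l\big(e^{\Lambda h}\,\db\,\vartheta(U/\epsilon)\big)
\]
is supported in the fixed compact set $\{\epsilon\le U\le2\epsilon\}$, where it is $O(\Lambda^le^{2\epsilon\Lambda})$. From (\ref{comp}) and (\ref{dir}),
\[
\Pu\le C'\sum_{l=0}^jQ_0\Big[\frac{d^lf}{d\tau^l}\Big]\le C_\epsilon\,\Lambda^{2j}e^{4\epsilon\Lambda}.
\]
For small $\epsilon$, a neighbourhood of a maximum of $U$ on $I$ gives $\int\chi^2d\tau\ge c_\epsilon e^{\Lambda(b_{\max}-\epsilon)}$. The profile $E$ has a positive minimum on the support of $\chi$, which does not depend on $\Lambda$. So (\ref{down}) gives $\Pd\ge\int\chi^2d\tau$ for large $\Lambda$. Both $\Pu/\!\int\chi^2$ and $\Pu/\Pd$ are then at most $e^{-\Lambda(b_{\max}-6\epsilon)}$ for large $\Lambda$.

To bound $\Pu/\Pd$ from below we also need an upper bound on $\Pd$. For this we assume that the spectral function grows regularly, in the sense that for some $N$
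\begin{equation}\label{mod}
1+S(\omega+\omega')\le C(1+|\omega'|)^N\,(1+S(\omega)).
\end{equation}
This holds whenever $S$ is comparable to a positive power of $\omega$ as $\omega\to+\infty$. In particular it holds for free fields of any mass. We also assume that $E$ is smooth on the closed interval $[-\tau_0,\tau_0]$.

Extend its primitive $\Phi$ smoothly, and let $\psi=\eta\,e^{-2i\Lambda\Phi}$, where $\eta$ is a fixed cutoff equal to $1$ on that interval. Then $\bar f=\psi f$ for every switching function. By (\ref{mod}), multiplication by $e^{i\omega'\tau}$ increases the norm $(Q[f]+\int|f|^2)^{1/2}$ by at most a factor $C^{1/2}(1+|\omega'|)^{N/2}$. The integral of this factor against $|\hat\psi(\omega')|$ is bounded by a power of $\Lambda$, because each derivative of $\psi$ is. Writing $\psi$ as a Fourier integral and using (\ref{low}), we find
\[
\Pd\le C_1\Lambda^{N'}\Big(\Pu+\int\chi^2d\tau\Big)\le C_2\,\Lambda^{N'}e^{\Lambda b_{\max}}\,\Pu .
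\]
We have thus proved the following.

\result{Theorem 3}{Let $\phi$ be any field as in Section 6.1, let the acceleration $a\ge0$ be constant, and let the gap be $\Lambda E(\tau)$ with $E$ admissible. Then
\begin{equation}
\lim_{\Lambda\to\infty}\ -\frac1\Lambda\log\inf_\chi\frac{\Pu}{\int\chi^2d\tau}=b_{\max},
\qquad
\liminf_{\Lambda\to\infty}\ \frac1\Lambda\log\sup_\chi\frac\Pd\Pu\ge b_{\max}.
\end{equation}
If (\ref{mod}) holds and $E$ is smooth up to the endpoints, the second limit exists and equals $b_{\max}$.}

For the profile $E=T(\tau)$ we have $b=1$. The least excitation rate is then $e^{-\Lambda+o(\Lambda)}$, which to exponential accuracy is the Boltzmann factor at the Martinetti--Rovelli temperature. This holds whether or not the modular flow of the diamond acts geometrically. For a constant gap, the coldest reading tends to $1/\beta_*(0)$ for every field satisfying (\ref{mod}). Masses and interactions affect only subexponential factors.

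\section{Conclusion}

The temperature proposed by Martinetti and Rovelli can be derived from the response of thermometers. It enters through the sharp Planck bound (\ref{main}), in which the ratio of gap to temperature is averaged over about one unit of modular time. It is the only profile for which the Boltzmann exponent stays constant along the worldline. At large gap it keeps this role for fields that are not conformal.

In ordinary units, the coldest reading available to a uniformly accelerated observer with a constant gap and proper lifetime $2\tau_0$ is
\begin{equation}
\frac{\hbar a}{4k_bc\,\arccos\big(1/\cosh\frac{a\tau_0}{2c}\big)} .
\end{equation}
This interpolates between the Unruh temperature and the inertial value $\hbar/k_b\TT$. On any worldline through the diamond, and at any constant gap, a thermometer coupled to the massless field obeys
\begin{equation}
T_{\rm read}\ \ge\ \frac{\pi}{4\sqrt{\sf C}}\,\frac\hbar{k_b\TT}\ >\ T_D .
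\end{equation}

Our results concern pointlike detectors at leading order in the coupling, and two questions remain even in this setting. We have not shown that the constant $\pi/4\sqrt{\sf C}\approx0.82$ can be replaced by $1$ at every finite gap on every worldline. Nor have we treated massive or interacting fields along worldlines whose acceleration varies.

\begin{thebibliography}{99}\small
\bibitem{MR} P. Martinetti, C. Rovelli, Class. Quantum Grav. {\bf 20} (2003) 4919, gr-qc/0212074.
\bibitem{HL} P. D. Hislop, R. Longo, Commun. Math. Phys. {\bf 84} (1982) 71.
\bibitem{CR} A. Connes, C. Rovelli, Class. Quantum Grav. {\bf 11} (1994) 2899.
\bibitem{SR} D. Su, T. C. Ralph, {\it Spacetime diamonds}, Phys. Rev. D {\bf 93} (2016) 044023, arXiv:1507.00423.
\bibitem{CCO} A. Chakraborty, H. Camblong, C. Ord\'o\~nez, {\it Thermal effect in a causal diamond: open quantum systems approach}, arXiv:2207.08086.
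\bibitem{LS} J. Louko, A. Satz, {\it Transition rate of the Unruh-DeWitt detector in curved spacetime}, arXiv:0710.5671.
\bibitem{FJL} C. J. Fewster, B. A. Ju\'arez-Aubry, J. Louko, {\it Waiting for Unruh}, Class. Quantum Grav. {\bf 33} (2016) 165003, arXiv:1605.01316.
\bibitem{Sh} V. Shevchenko, {\it Finite time measurements by Unruh-DeWitt detector and Landauer's principle}, arXiv:1607.07071.
\bibitem{FC} R. Falcone, C. Conti, {\it An inequality for relativistic local quantum measurements}, arXiv:2509.11599.
\bibitem{ABCH} R. Arias, D. Blanco, H. Casini, M. Huerta, {\it Local temperatures and local terms in modular Hamiltonians}, arXiv:1611.08517.
\bibitem{ACHP} R. Arias, H. Casini, M. Huerta, D. Pontello, {\it Anisotropic Unruh temperatures}, arXiv:1707.05375.
\bibitem{HLM} S. Hollands, R. Longo, G. Morsella, {\it Bekenstein's bound for wave packets}, arXiv:2602.03606.
\bibitem{AF} R. E. Arias, D. Fondevila, {\it Modular Hamiltonian and modular flow of a massive scalar in an interval}, arXiv:2611.21739.
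\bibitem{UD} W. G. Unruh, Phys. Rev. D {\bf 14} (1976) 870; B. S. DeWitt, in {\it General Relativity: an Einstein Centenary Survey}, Cambridge University Press, 1979.
\bibitem{SP} D. Slepian, H. O. Pollak, Bell Syst. Tech. J. {\bf 40} (1961) 43.
\bibitem{Fu} W. H. J. Fuchs, J. Math. Anal. Appl. {\bf 9} (1964) 317.
\bibitem{HS} H. Helson, G. Szeg\H o, Ann. Mat. Pura Appl. {\bf 51} (1960) 107.
\bibitem{FS} R. L. Frank, R. Seiringer, J. Funct. Anal. {\bf 255} (2008) 3407.
\bibitem{BGR} R. M. Blumenthal, R. K. Getoor, D. B. Ray, Trans. Amer. Math. Soc. {\bf 99} (1961) 540.
\bibitem{Ha} M. B. Hastings, Phys. Rev. B {\bf 76} (2007) 201102.
\bibitem{RS} M. Reed, B. Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975, Section IX.8.
\bibitem{Ta} S. Takagi, Prog. Theor. Phys. Suppl. {\bf 88} (1986) 1.
\bibitem{CHM} L. C. B. Crispino, A. Higuchi, G. E. A. Matsas, Rev. Mod. Phys. {\bf 80} (2008) 787.
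\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.
\end{thebibliography}

\end{document}
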